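\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{A short proof of the $4/3$-approximation for the generalized terminal backup problem via disjoint minimum cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Yfam}{\mathcal{Y}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\newcommand{\Rset}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Fukunaga gave a strongly polynomial-time $4/3$-approximation algorithm for the generalized terminal backup problem with edge capacities, under either edge- or node-connectivity constraints. We give a short proof of this theorem that uses only the max-flow min-cut theorem and Tardos' linear programming algorithm. We surround the terminals by disjoint minimum cuts and take one flow inside each cut. The fractional parts of these flows form disjoint cycles, and we round them by pushing half a unit of flow along paths. The two kinds of connectivity are treated together, without uncrossing, laminar families, or token counting.
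\end{abstract}

\section{Introduction}

\subsection{Generalized terminal backup problem}

An instance of the \emph{generalized terminal backup problem} consists of an undirected graph $G=(V,E)$, costs $c\colon E\to\Qset_+$, capacities $u\colon E\to\Zset_+$, a set $T\subseteq V$ of \emph{terminals}, and requirements $r\colon T\to\Zset_+$. We may buy up to $u(e)$ copies of each edge $e$, at cost $c(e)$ per copy. For every terminal $t$, the graph bought must contain $r(t)$ paths from $t$ to other terminals. In the \emph{edge-connectivity} version these paths must be edge-disjoint. In the \emph{node-connectivity} version they must also be disjoint in the nodes of $V\setminus T$. The total cost is to be minimized.

Anshelevich and Karagiozova~\cite{AK} solved the case $r\equiv1$ in polynomial time, and Bern\'ath, Kobayashi, and Matsuoka~\cite{BKM} solved the uncapacitated edge-connectivity version. For the general problem, iterative rounding~\cite{Jain,FJW} gives a $2$-approximation. Fukunaga~\cite{Fuk} improved this ratio as follows.

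\begin{theorem}[Fukunaga]\label{thm:main}
Both versions of the generalized terminal backup problem admit a strongly polynomial-time $4/3$-approximation algorithm.
\end{theorem}

The proof in~\cite{Fuk} describes an extreme point of a linear programming (LP) relaxation by a laminar family of tight biset constraints, and derives half-integrality by token counting. The algorithm computes this family and uses it to label the half-integral edges. Feasibility is then verified by rerouting paths, with several cases and under several normalizations. Hirai~\cite{Hirai} and Hirai and Ikeda~\cite{HI} later found combinatorial, weakly polynomial algorithms for the relaxation, based on discrete convex analysis. Both papers rely on~\cite{Fuk} for the rounding.

We give a simpler proof of Theorem~\ref{thm:main}, built on two points.
\begin{itemize}
\item One cut per terminal, chosen greedily, replaces the laminar family. Inside the cut we work with an ordinary flow, and half-integrality follows by comparing the numbers of variables and equations.
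\item A single gluing lemma (Lemma~\ref{lem:glue}) certifies every change we make to the LP solution, both the small perturbations and the final rounding. It replaces the rerouting argument, and it handles all cycles at once.
\end{itemize}

The ratio $4/3$ is easiest to see for edge cover, where the half-integral edges form odd cycles. Choose three nodes that divide such a cycle into three paths of odd length. For each of them, take the alternating cover that covers this node twice and every other node once. No edge lies in all three covers, so one of them pays for at most $2/3$ of the cycle, whereas the LP pays for $1/2$. Our rounding follows this pattern, with paths of a flow network in place of the nodes.

Several ingredients come from earlier work. The relaxation, its half-integrality, and the plan of rounding alternately along cycles that change terminal an odd number of times are due to Fukunaga~\cite{Fuk}. Disjoint minimum cuts around terminals, and the gluing of flows across minimum cuts, are standard in multiflow theory; see~\cite{IKN} and \cite[Chapter~73]{Sch}. Our auxiliary network is a bidirected flow network. It is related to the networks of~\cite{Kar,Hirai,HI}, which are built from dual solutions, whereas ours is read off the primal solution. The count in Lemma~\ref{lem:cycles} is the classical one for fractional matchings.

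\subsection{Minimum cost multiflow problem}

A \emph{multiflow} assigns nonnegative weights to paths joining distinct terminals. In the \emph{minimum cost multiflow problem}, the paths through an edge $e$ may have total weight at most $u(e)$, and the paths ending at a terminal $t$ must have total weight at least $r(t)$. One unit of weight on an edge $e$ costs $c(e)$. The second result of~\cite{Fuk} also follows from our description of the LP solution, together with the Lov\'asz--Cherkassky theorem. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[Fukunaga]\label{thm:flow}
Every feasible instance of the minimum cost multiflow problem has a half-integral optimal solution, and one can be found in strongly polynomial time.
\end{theorem}

\subsection{Structure of this paper}

Section~\ref{sec:prelim} sets up flows and the relaxation. Section~\ref{sec:structure} describes the LP solution, and Section~\ref{sec:algorithm} rounds it, which proves Theorem~\ref{thm:main}. Section~\ref{sec:multiflow} derives Theorem~\ref{thm:flow}, and Section~\ref{sec:conclusion} contains closing remarks.

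\section{Preliminaries}\label{sec:prelim}

\subsection{Cuts and flows}

We discard loops, and give each node $v\in V\setminus T$ an integer capacity $w(v)$. We put $w\equiv1$ in the node-connectivity version. In the edge-connectivity version we put $w\equiv\max_t r(t)$, which imposes no restriction on $r(t)$ paths. From now on the two versions are not distinguished. Every vector $y\in\Rset_+^E$ is extended to $V\setminus T$ by $y(v)=w(v)$, and $y(X)$ stands for $\sum_{a\in X}y(a)$.

Nodes and edges are both called \emph{elements}. An edge is \emph{adjacent} to its two end nodes, and there are no other adjacencies. A \emph{path} is a sequence of distinct elements in which consecutive elements are adjacent. For $X\subseteq V\cup E$, the \emph{boundary} $\Gamma(X)$ consists of the elements outside $X$ that are adjacent to an element of $X$. Two sets of elements are \emph{apart} if they are disjoint and no element of one is adjacent to an element of the other.

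Let $S$ and $Z$ be apart, with $T\subseteq S\cup Z$. An \emph{$(S,Z)$-cut} is a set $Y\supseteq S$ that is apart from $Z$. Its \emph{capacity} in $y$ is $y(\Gamma(Y))$. Given nonnegative weights on paths, the \emph{load} of an element is the total weight of the paths containing it. An \emph{$(S,Z)$-flow} in $y$ is such a weighting of paths from $S$ to $Z$, with inner elements outside $S\cup Z$, in which each $a\notin S\cup Z$ has load at most $y(a)$. Its \emph{value} is its total weight.

Splitting each element into an arc turns these notions into ordinary directed cuts and flows, so the following facts hold~\cite{Sch}. The maximum value of a flow equals the minimum capacity of a cut. A maximum flow can be chosen integral if $y$ is integral. It can always be chosen \emph{acyclic}, meaning that the union of its directed paths has no directed cycle; in particular, no edge is traversed in both directions. Among the minimum cuts there is a largest one, which contains all the others. This cut and an acyclic maximum flow can be computed in strongly polynomial time.

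\subsection{The LP relaxation}

We say that $y$ \emph{serves} a terminal $t$ if there is a $(\{t\},T\setminus\{t\})$-flow of value $r(t)$ in $y$. Let
\[
P=\{y\in\Rset^E \colon 0\le y\le u,\ y \text{ serves every terminal}\}.
\]
By the integrality of flows, the integer points of the polytope $P$ are exactly the feasible solutions. The instance is feasible if and only if $u\in P$, and we assume this. A point $x\in P$ is \emph{minimal} if no other $y\in P$ satisfies $y\le x$.

Tardos' theorem~\cite{Tardos} states that a linear program can be solved with a number of arithmetic operations that is polynomial in the encoding length of its constraint matrix alone, on numbers of polynomial size. As in~\cite{Fuk}, we count rounding down as an arithmetic operation.

\begin{lemma}\label{lem:lp}
A minimal extreme point $x$ of $P$ that minimizes $c\cdot x$ over $P$ can be computed in strongly polynomial time.
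\end{lemma}
\begin{proof}
Let $E=\{a_1,\dots,a_m\}$, and let $x$ minimize $(c\cdot y,y(a_1),\dots,y(a_m))$ lexicographically over $y\in P$. Then $x$ is optimal and extreme, and it is minimal because $c\ge0$.

With arc-flow variables for each terminal, $P$ is described by a system of polynomial size whose matrix has entries $0,\pm1$. Apply Tardos' algorithm to the dual of the LP with the first objective. By complementary slackness, the optimal face is obtained by turning the inequalities with positive dual values into equations. The new system again has a $0,\pm1$ matrix, so we can repeat this for the other $m$ objectives. Any solution of the final system gives $x$.
\end{proof}

\section{Structure of minimal extreme points}\label{sec:structure}

Throughout the rest of the paper, $x$ is the point given by Lemma~\ref{lem:lp}.

\subsection{Regions and fans}

We process the terminals in any order. For a terminal $t$, let $Z_t$ be the union of $T\setminus\{t\}$ and all sets $X_s$ defined earlier. Let $X_t$ be the largest minimum $(\{t\},Z_t)$-cut in $x$. This is well defined because every earlier $X_s$ is apart from $\{t\}$. We call $X_t$ the \emph{region} of $t$. By construction, the regions are pairwise apart.

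Let $\Yfam_s$ be the family of $(X_s,\bigcup_{t\ne s}X_t)$-cuts. Each member of $\Yfam_s$ is an $(\{s\},Z_s)$-cut containing $X_s$. By the choice of $X_s$, and since $x$ serves $s$,
\begin{equation}\label{eq:slack}
x(\Gamma(Y))>x(\Gamma(X_s))\ge r(s)\qquad\text{for all } Y\in\Yfam_s\setminus\{X_s\}.
\end{equation}

A \emph{$t$-fan} is a nonnegative weighting $g$ of paths that start at $t$, end in $\Gamma(X_t)$, and otherwise stay in $X_t$. We write $g(a)$ for the load of $a$, so that $g(t)=g(\Gamma(X_t))$. The fan \emph{fits} a vector $y$ if
\[
g\le y \text{ on } X_t\setminus\{t\}\qquad\text{and}\qquad g\ge y\text{ on }\Gamma(X_t).
\]
Take an acyclic maximum $(\{t\},Z_t)$-flow in $x$, and stop each path at its first element in $\Gamma(X_t)$. Since the value of the flow is $x(\Gamma(X_t))$, this gives a $t$-fan $f_t$ that fits $x$ and satisfies $f_t=x$ on $\Gamma(X_t)$.

\begin{lemma}\label{lem:glue}
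Let $y\in\Rset_+^E$ and $s\in T$. Suppose that every terminal $t$ has a $t$-fan $g_t$ that fits $y$. Then $y$ serves $s$ in each of the following cases\/{\rm :}
\begin{enumerate}
\item[\rm (i)] $y(\Gamma(Y))\ge r(s)$ for all $Y\in\Yfam_s$\/{\rm ;}
\item[\rm (ii)] $y(\Gamma(X_s))\ge r(s)$, and $y$ is sufficiently close to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:slack}, (ii) implies (i). Under (i), there is an $(X_s,\bigcup_{t\ne s}X_t)$-flow of value $r(s)$ in $y$. Delete the first and last elements of each of its paths. What remains lies outside all regions. For each $t\in T$ and $a\in\Gamma(X_t)$, the paths that were attached to $X_t$ at $a$ have total weight at most $y(a)\le g_t(a)$. Hence, splitting weights if necessary, we can extend them to $t$ along the paths of $g_t$ that end at $a$. The loads outside the regions do not change, and those in $X_t$ are at most $g_t$. The result is an $(\{s\},T\setminus\{s\})$-flow of value $r(s)$ in $y$.
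\end{proof}

\subsection{Half-integrality}

We represent $f_t$ as a flow in a digraph $D_t$. Each element $a$ with $f_t(a)>0$ gives one arc, which carries $f_t(a)$:
\begin{itemize}
\item a node $v$ gives an arc from $v_t^-$ to $v_t^+$;
\item an edge of $X_t$ that is traversed from $p$ to $q$ gives an arc from $p_t^+$ to $q_t^-$;
\item an edge of $\Gamma(X_t)$ that is reached from $p$ gives an arc from $p_t^+$ to a new vertex.
\end{itemize}
The \emph{source} of $D_t$ is the tail of the arc of $t$. The \emph{sinks} are the heads of the arcs of the elements of $\Gamma(X_t)$. Flow is conserved at all other vertices. Since $D_t$ is acyclic, every nonnegative flow in $D_t$ decomposes into paths from the source to the sinks. It is therefore a $t$-fan, whose loads are the arc values.

Call an edge a \emph{link} if its end nodes lie in two different regions. A link lies in no region, and it lies in the boundaries of exactly those two. Any other edge belongs to $X_t\cup\Gamma(X_t)$ for at most one $t$. Let $D$ be the disjoint union of the digraphs $D_t$, in which the two sinks of each link $e$ with $x(e)>0$ are identified. The resulting vertex is also called the link $e$. The sources and the remaining sinks are called \emph{free}.

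Let $f$ be the vector of all arc values of $D$. It satisfies one \emph{equation} at each non-free vertex. At a link, the equation says that the two entering arcs have equal values. Elsewhere it is flow conservation.

\begin{lemma}\label{lem:exact}
Every edge $e$ with $x(e)>0$ has an arc in $D$, and each of its arcs carries $x(e)$.
\end{lemma}
\begin{proof}
This holds if $e$ lies in the boundary of a region. If it fails for another edge $e$, then $f_t(e)<x(e)$ for all $t$. Decrease $x(e)$ slightly. All fans $f_t$ still fit, and no $x(\Gamma(X_t))$ changes. By Lemma~\ref{lem:glue}(ii) we stay in $P$, contrary to the minimality of $x$.
\end{proof}

Call an arc \emph{fractional} if its value is not an integer. Paths and cycles in $D$ may use arcs in either direction. Suppose that $H$ is a path in some $D_t$ between two links. To \emph{push} $H$ by $\epsilon$ toward one of its ends is to add $\epsilon$ to the arcs of $H$ that point toward this end, and to subtract $\epsilon$ from the other arcs of $H$. This preserves flow conservation. It raises the arc at the chosen end and lowers the arc at the other end.

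\begin{lemma}\label{lem:cycles}
The fractional arcs form vertex-disjoint cycles that avoid the free vertices. Each of these cycles contains an odd number $k\ge3$ of links. Moreover, $f$ and $x$ are half-integral.
\end{lemma}
\begin{proof}
Let $A$ be the set of fractional arcs. We first show that
\begin{equation}\label{eq:rigid}
\text{no nonzero vector $h$ supported on $A$ satisfies all the equations.}
\end{equation}
Let $h$ be supported on $A$ and satisfy the equations. For small $\epsilon>0$, let $y^\pm(e)$ be the value of $f\pm\epsilon h$ on the arcs of the edge $e$, or $0$ if $e$ has no arc. Lemma~\ref{lem:exact} gives $x=(y^++y^-)/2$. Each value that changes stays between the same two consecutive integers. Hence $0\le y^\pm\le u$, the arc of each node $v\notin T$ still carries at most $w(v)$, and the arc of each terminal $t$ still carries at least $r(t)$. The arc of a boundary node $v$ carries the integer $w(v)$ and does not change. Thus the new flow in $D_t$ is a fan that fits $y^\pm$, with equality on $\Gamma(X_t)$. In particular, $y^\pm(\Gamma(X_t))\ge r(t)$. By Lemma~\ref{lem:glue}(ii), $y^\pm\in P$, and so $y^\pm=x$ because $x$ is extreme. Therefore $h$ vanishes on the arcs of all edges. By conservation at $v_t^+$, it also vanishes on the arc of each node $v\in X_t$. This proves \eqref{eq:rigid}.

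Let $W$ be the set of non-free vertices that meet $A$. By \eqref{eq:rigid}, $|A|\le|W|$. Each vertex of $W$ meets at least two arcs of $A$, since its equation cannot have exactly one non-integer term. As $A$ has only $2|A|\le2|W|$ arc ends, every vertex of $W$ meets exactly two arcs of $A$, and no free vertex meets $A$. This proves the first assertion.

Consider one of the cycles. It contains a link, since otherwise sending flow around it would contradict \eqref{eq:rigid}. Let $e_1,\dots,e_k$ be its links in cyclic order, with indices modulo $k$. Let $H_i$ be its subpath from $e_{i-1}$ to $e_i$, and let $t_i$ be the terminal with $H_i\subseteq D_{t_i}$. The two arcs at a link belong to different terminals, so $t_i\ne t_{i+1}$ and $k\ge2$. If $k$ were even, we could push $H_i$ and $H_{i+1}$ by $\epsilon$ toward $e_i$ for every odd $i$. This would preserve all equations, contrary to \eqref{eq:rigid}. Hence $k$ is odd.

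Finally, give the value of an arc of $H_i$ a plus sign if the arc points toward $e_i$, and a minus sign otherwise. By conservation, these signed values are all congruent modulo $1$. Comparing the two end arcs gives $x(e_i)\equiv-x(e_{i-1})\pmod 1$. Since $k$ is odd, going around the cycle gives $2x(e_i)\equiv0\pmod1$. So $f$ is half-integral, and so is $x$ by Lemma~\ref{lem:exact}.
\end{proof}

\section{The $4/3$-approximation algorithm}\label{sec:algorithm}

\subsection{Rounding the cycles}

For each cycle of fractional arcs we keep the notation $e_i$, $H_i$, $t_i$ of the last proof. Let $F$ be the set of edges $e$ with $x(e)\notin\Zset$. Let $F_i$ be the set of edges having an arc that is raised when $H_i$ and $H_{i+1}$ are pushed toward $e_i$. Each arc of $H_i$ is raised by exactly one of the two ways of pushing $H_i$, and the two arcs of the link $e_i$ are raised by pushing toward $e_i$. Hence the sets $F_i$, taken over all cycles, partition $F$.

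For an index $j$, define
\[
I_j=\{j,j+2,\dots,j+k-1\}\pmod k .
\]
The links $e_i$ with $i\in I_j$ include both ends of $H_j$, and exactly one end of every other path of the cycle. Call $j$ a \emph{turn} if $t_{j-1}\ne t_{j+1}$. We will round according to $I_j$ for a turn $j$. This condition also appears in \cite[Section~4.2 of the arXiv version]{Fuk}. There, feasibility is verified for a labeling that starts at a turn, while the cost is averaged over all $k$ labelings. The next lemma allows us to average over turns only.

\begin{lemma}\label{lem:turns}
Each cycle has three turns $j$ such that no index belongs to all three sets $I_j$.
\end{lemma}
\begin{proof}
As $k$ is odd, steps of length two visit all indices. So if there were no turn, all $t_i$ would be equal, which is false. The turns therefore divide the cyclic order into intervals, each leading from one turn to the next. Two terminals alternate along an interval, so the terminals at its ends differ exactly when its length is odd. The number of odd intervals is odd because $k$ is. It is not one, because a full tour returns to the terminal at which it started.

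Take three odd intervals that are consecutive among the odd ones. Their starting points are three turns that divide the cyclic order into three parts of odd length. Given an index $i$, walk backward from $i$, and let $j$ and $j'$ be the first two of these three turns that we meet (possibly $j=i$). Then $(i-j)\bmod k$ and $(i-j')\bmod k$ have different parities. Hence $i\notin I_j$ or $i\notin I_{j'}$.
\end{proof}

The algorithm is as follows.
\begin{enumerate}
\item Compute $x$ by Lemma~\ref{lem:lp}.
\item Compute the regions and the fans $f_t$, and form $D$.
\item For each cycle of fractional arcs, choose a turn $j$ that minimizes $\sum_{i\in I_j}c(F_i)$, and \emph{select} the links $e_i$ with $i\in I_j$.
\item Round $x$ up on the sets $F_i$ of the selected links, and down on all other edges. Output the resulting vector $x'$.
\end{enumerate}

\subsection{Performance guarantee}

\begin{lemma}\label{lem:cost}
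$c\cdot x'\le\frac43\,c\cdot x$.
\end{lemma}
\begin{proof}
On each cycle, the three turns of Lemma~\ref{lem:turns} use each $F_i$ at most twice. The chosen turn thus satisfies $\sum_{i\in I_j}c(F_i)\le\frac23\sum_{i=1}^k c(F_i)$. Summing over the cycles and using half-integrality, we obtain
\[
c\cdot x'\le c\cdot\lfloor x\rfloor+\tfrac23c(F)\le\tfrac43\bigl(c\cdot\lfloor x\rfloor+\tfrac12c(F)\bigr)=\tfrac43\,c\cdot x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:feasible}
$x'\in P$.
\end{lemma}
\begin{proof}
Clearly $0\le x'\le\lceil x\rceil\le u$. Fix a terminal $s$. We construct a vector $y\le x'$ that serves $s$.

On each cycle, with chosen turn $j$, push every $H_i$ with $i\ne j$ by $1/2$ toward its selected end. Push $H_j$ by $1/2$ toward $e_{j-1}$ if $t_{j-1}=s$, and toward $e_j$ otherwise. Every fractional arc is thereby rounded up or down, and all other arcs keep their values. Let $g_t$ be the resulting flow in $D_t$. Let $y(e)$ be the smallest value on an arc of the edge $e$, or $0$ if $e$ has no arc. All pushes go toward selected links, so $y\le x'$. Since $w$ is integral and the arcs of boundary nodes are unchanged, each $g_t$ is a fan that fits $y$.

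On each cycle, the two arcs of a link receive different values only at the end of $H_j$ away from which $H_j$ is pushed. The larger value there lies on the neighboring path. That path is $H_{j+1}$ if $t_{j-1}=s$, and $H_{j-1}$ otherwise. In neither case does it belong to $D_s$, because $j$ is a turn. Hence $y=g_s$ on $\Gamma(X_s)$. The arc of $s$ meets a free vertex, so it is unchanged. Therefore
\begin{equation}\label{eq:same}
y(\Gamma(X_s))=g_s(s)=f_s(s)=x(\Gamma(X_s)).
\end{equation}

Now let $Y\in\Yfam_s$. Its boundary lies outside all regions. There $y$ differs from $x$ only on links, since the arc of any other such element ends at a free vertex. A link belongs to $\Gamma(Y)$ if and only if it has an end node in $X_s$. So $\Gamma(Y)$ and $\Gamma(X_s)$ contain the same links, and \eqref{eq:same} gives
\[
y(\Gamma(Y))-x(\Gamma(Y))=y(\Gamma(X_s))-x(\Gamma(X_s))=0.
\]
Thus $y(\Gamma(Y))\ge r(s)$ by \eqref{eq:slack}. By Lemma~\ref{lem:glue}(i), $y$ serves $s$, and hence so does $x'$.
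\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector $x'$ is integral, so it is a feasible solution by Lemma~\ref{lem:feasible}. Since $c\cdot x$ is a lower bound on the optimum, Lemma~\ref{lem:cost} gives the ratio $4/3$. Step~1 takes strongly polynomial time by Lemma~\ref{lem:lp}. Step~2 consists of $|T|$ maximum flow computations. Steps~3 and~4 only traverse cycles of $D$ and add up costs.
\end{proof}

\section{From terminal backup to multiflow}\label{sec:multiflow}

The Lov\'asz--Cherkassky theorem~\cite{Lov,Che} concerns integer edge capacities whose sum at every non-terminal node is even. It states that there is an integral multiflow within these capacities in which, for every terminal $t$, the paths ending at $t$ have total weight equal to the minimum capacity of an edge cut separating $t$ from $T\setminus\{t\}$. Such a multiflow can be found in strongly polynomial time~\cite{IKN}. Its relevance to the relaxation is noted in~\cite{HI}.

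\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Consider the edge-connectivity version. The edge loads of any feasible multiflow form a point of $P$, so the multiflow costs at least $c\cdot x$. The cycles of Lemma~\ref{lem:cycles} project to closed trails of $G$ that partition $F$. Hence $2x$ is integral and has an even sum at every node. Apply the Lov\'asz--Cherkassky theorem to $2x$ and halve the weights. This gives a half-integral multiflow that meets all requirements and has edge loads at most $x$. It is therefore optimal.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof uses nothing about $w$ except its integrality, so it also covers arbitrary integer node capacities, as considered in~\cite{HI}. It establishes half-integrality only for minimal extreme points, which is all that the two theorems need; \cite{Fuk} proves it for all extreme points. As observed in~\cite{Fuk}, edge cover on a triangle shows that no ratio below $4/3$ can be proved against this relaxation. Our argument does not decide whether the problem can be solved exactly in polynomial time.

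\end{document}
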